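# Billiards in acute convex bodies: a short proof in velocity space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan and Balitskiy proved that every acute convex body in $\mathbb R^d$ has a closed classical billiard trajectory with at most $d+1$ bounces. We give a short proof that quotes only Carathéodory's theorem and the separation theorem. We choose the velocities first and recover the trajectory from them. A bounce at an acute corner is then excluded by one parallelogram identity.

## 1. The theorem and its background

Let $K\subset\mathbb R^d$ be a convex body, that is, a compact convex set with nonempty interior. Its support function is $h(x)=\max_{k\in K}\langle x,k\rangle$. The normal and tangent cones at $q\in\partial K$ are
$$
N(q)=\{x:\ h(x)=\langle x,q\rangle\},\qquad
T(q)=\{u:\ \langle u,x\rangle\le 0\text{ for all }x\in N(q)\}.
$$
These closed convex cones are polar to each other, and $K-q\subset T(q)$. The point $q$ is *smooth* if $N(q)$ is a ray.

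Following [1], we call $K$ *acute* if at every non-smooth point $T(q)=F+C$, where $F$ is a linear subspace and $C\subset F^\perp$ is a cone with $\langle a,b\rangle>0$ for all nonzero $a,b\in C$.

A *polygon* is a finite cyclically indexed sequence of points. Let $(q_1,\dots,q_m)$, $m\ge2$, be a polygon with vertices on $\partial K$ and edges $q_{i+1}-q_i=t_iv_i$, where $t_i>0$ and $|v_i|=1$. It is a *closed generalized billiard trajectory* if it obeys the reflection law
$$
n_i:=v_{i-1}-v_i\in N(q_i)\setminus\{0\}\qquad\text{for all } i.
$$
It is *classical* if, in addition, every $q_i$ is smooth.

**Theorem** (Akopyan–Balitskiy [1, Theorem 1.1]). *Every acute convex body in $\mathbb R^d$ has a closed classical billiard trajectory with at most $d+1$ bounces.*

### Previous work

The only earlier proof I know is that of [1]. It has three parts.

1. It invokes the theorem of D. Bezdek and K. Bezdek [4]: the shortest generalized trajectories are, up to translation, the shortest polygons that cannot be translated into the interior of $K$, and they have at most $d+1$ bounces. The proof of that theorem uses Helly's theorem, a criterion by supporting half-spaces obtained through smooth approximation, and a perturbation argument. See also [2].
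2. At an acute corner it constructs a planar section of the normal cone with an obtuse angle.
3. It reflects the two neighbouring bounce points in two supporting hyperplanes, straightens the unfolded path, and checks that the resulting shorter polygon still cannot be translated into the interior.

A recent preprint of Forni [5] gives a periodic orbit in every planar polygon. It does not imply the theorem, which covers all dimensions and curved boundaries and bounds the number of bounces.

### What is new

The contribution is a simpler proof of the same theorem. Its main new step, Step 3 below, replaces the unfolding argument. We insert one point into the polygon of velocities and apply the identity
$$
2\langle x,y\rangle=|v+x+y|^2+|v|^2-|v+x|^2-|v+y|^2 .
$$
A single covering statement, (1) below, yields both this step and the existence of the trajectory. The Bezdek–Bezdek theorem is therefore not needed, and there is no smoothing, no unfolding and no perturbation of bounce points.

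Several ideas are borrowed, although no result about billiards is used.

- The minimization in Step 1 is the dual of the one in [4]. That it computes the length of the shortest trajectory is known from the symmetry between positions and momenta; see [3], [2, §3.2] and, for arbitrary convex bodies, Rudolf [7]. Steps 1 and 2 derive the trajectory from it directly.
- The plan of using a shortest trajectory and splitting a normal into two normals at an obtuse angle comes from [1]. Step 4 is an algebraic counterpart of [1, Lemma 3.4].
- Trying the two summands in both orders resembles the rearrangement arguments of Haim-Kislev [6].

## 2. Proof of the theorem

Steps 1–3 apply to every convex body. Only Step 4 uses acuteness.

### Step 1. Choosing the velocities

Place the origin in the interior of $K$, so that $h(x)>0$ for $x\ne0$. For a polygon $P=(p_i)$ put
$$
L(P)=\sum_i h(p_{i-1}-p_i).
$$
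The function $L$ is translation invariant and positively homogeneous. Since $h$ is subadditive, deleting vertices does not increase $L$.

Call a polygon *admissible* if it consists of at most $d+1$ unit vectors whose convex hull contains $0$. By compactness, $L$ attains a minimum on admissible polygons. Let $V=(v_1,\dots,v_m)$ be a minimizer with the fewest vertices, and write
$$
\sum t_iv_i=0,\qquad \sum t_i=1,\qquad t_i\ge 0 .
$$
Clearly $m\ge2$. The $v_i$ are distinct and the $t_i$ are positive, since otherwise a vertex could be deleted. In particular $L(V)>0$, and we rescale $K$ so that $L(V)=1$. We claim that
$$
\text{every polygon } P \text{ lies in a closed ball of radius } L(P). \tag{1}
$$

To see this, take a smallest ball containing $P$. If its radius is zero, there is nothing to prove. Otherwise translate and scale $P$ so that this ball is the unit ball about $0$. Then $0$ lies in the convex hull of the vertices on the unit sphere. If it did not, a hyperplane would strictly separate them from $0$, and moving the centre slightly towards that hyperplane would allow a smaller radius. By Carathéodory's theorem, we can delete vertices of $P$ to obtain an admissible polygon. Hence $L(P)\ge1$, which proves (1).

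### Step 2. Recovering the trajectory

Since $\sum t_iv_i=0$, there is a polygon $Q=(q_1,\dots,q_m)$ with $q_{i+1}-q_i=t_iv_i$, unique up to translation. Let $P$ be any polygon with $m$ vertices, and let $z$ be the centre of a ball given by (1). Summation by parts gives
$$
\sum\langle p_{i-1}-p_i,q_i\rangle
=\sum t_i\langle p_i,v_i\rangle
=\sum t_i\langle p_i-z,v_i\rangle
\le L(P). \tag{2}
$$

It follows that some translate of $Q$ lies in $K$. Otherwise the point $Q\in(\mathbb R^d)^m$ can be strictly separated from the closed convex set $K^m+\{(w,\dots,w):w\in\mathbb R^d\}$. That is, there are vectors $x_1,\dots,x_m$ with
$$
\sum\langle x_i,q_i\rangle>\sum h(x_i)+\Big\langle\sum x_i,\,w\Big\rangle
\qquad\text{for all }w\in\mathbb R^d.
$$
This forces $\sum x_i=0$. So $x_i=p_{i-1}-p_i$ for some polygon $P$, and the inequality contradicts (2).

Translate $Q$ into $K$ and put $n_i=v_{i-1}-v_i\neq0$. For $P=V$ both sides of (2) equal $1$, so
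$$
\sum\langle n_i,q_i\rangle=\sum h(n_i).
$$
Since $\langle n_i,q_i\rangle\le h(n_i)$ for each $i$, equality holds term by term. Thus $q_i\in\partial K$ and $n_i\in N(q_i)$. So $Q$ is a closed generalized trajectory with $m\le d+1$ bounces.

### Step 3. The normal at a bounce has no obtuse splitting

Fix $i$, and write $n=n_i$, $N=N(q_i)$ and $T=T(q_i)$. We claim that
$$
x,y\in N,\quad x+y=n\qquad\Longrightarrow\qquad\langle x,y\rangle\ge0 . \tag{3}
$$

Insert the point $v_i+x$ into $V$ between $v_{i-1}$ and $v_i$. In $L(V)$ this replaces $h(n)$ by $h(y)+h(x)$, which is the same number because $h$ is linear on $N$. By (1), the new polygon lies in a ball of radius $1$. Its centre $z$ satisfies
$$
1\ge\sum_j t_j|v_j-z|^2=1+|z|^2,
$$
so $z=0$. Hence $|v_i+x|\le1$, and by symmetry $|v_i+y|\le1$. Since $v_i+x+y=v_{i-1}$, we get
$$
2\langle x,y\rangle=|v_{i-1}|^2+|v_i|^2-|v_i+x|^2-|v_i+y|^2\ge0 .
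$$

### Step 4. An acute corner would give an obtuse splitting

The vectors $v_i$ and $-v_{i-1}$ point from $q_i$ to other points of $K$. Their sum $-n$ therefore lies in $T$, which means that
$$
\langle n,\nu\rangle\ge0\qquad\text{for all }\nu\in N. \tag{4}
$$

Suppose $q_i$ is not smooth, and write $T=F+C$ as in the definition of acuteness. Then $C=T\cap F^\perp$ is closed, and by polarity
$$
N=\{x\in F^\perp:\ \langle x,a\rangle\le0\text{ for all }a\in C\}.
$$
Choose a unit vector $e\in N$ minimizing $s=\langle n,e\rangle$. We have $s\ge0$ by (4), and $s<|n|$ because $N$ is not a ray. So the vector
$$
c=se-n\in F^\perp
$$
is nonzero and orthogonal to $e$. For every unit vector $\nu\in N$,
$$
\langle c,\nu\rangle\le s-\langle n,\nu\rangle\le0 .
$$
Thus $c\in T\cap F^\perp=C$.

By acuteness, $\langle c,a\rangle>0$ on the compact set of unit vectors $a\in C$. For small $\varepsilon>0$ the same holds with $c+\varepsilon e$ in place of $c$. Hence both
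$$
x=(s+\varepsilon)e\qquad\text{and}\qquad y=-(c+\varepsilon e)
$$
lie in $N$. But $x+y=n$ and $\langle x,y\rangle=-\varepsilon(s+\varepsilon)<0$, contradicting (3).

So every $q_i$ is smooth, and $Q$ is classical. $\blacksquare$

## 3. The other Euclidean results of Akopyan and Balitskiy

The proof of the theorem is complete. This section shows that the same argument also gives the remaining Euclidean results of [1]. We keep the normalization of $K$ from Step 1.

**All shortest trajectories.** Take any closed generalized trajectory in any convex body, with edge lengths $t_i$ and velocity polygon $V$. Then $\sum t_iv_i=0$, and summation by parts gives
$$
L(V)=\sum\langle n_i,q_i\rangle=\sum t_i .
$$
Since $\sum t_i|v_i-z|^2=(1+|z|^2)\sum t_i$ for every $z$, no ball of radius less than $1$ contains $V$. By (1), the length $\sum t_i$ is at least $1$.

So the trajectory of Step 2 is a shortest one, and every shortest one satisfies $L(V)=\sum t_i=1$. The proofs of (2), (3) and (4) use nothing more, so these statements hold for every shortest trajectory. By Step 4, *in an acute body every shortest closed generalized trajectory is classical.*

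**Obtuse normals.** At a bounce $q$ of a shortest trajectory, it is impossible that
$$
n=\alpha_1\nu_1+\dots+\alpha_k\nu_k,\qquad k\ge2,\quad \alpha_j\ge0,
$$
where the $\nu_j\in N(q)$ have pairwise negative inner products. Indeed, if some $\alpha_j=0$, then $\langle n,\nu_j\rangle<0$, contrary to (4). If all $\alpha_j>0$, then $x=\alpha_1\nu_1$ and $y=n-x$ contradict (3). This has two consequences.

- *Suppose that at each non-smooth point $q$, every ray of $N(q)$ lies in a planar section of $N(q)$ with angle greater than $\pi/2$. Then every shortest trajectory is classical* [1, Theorem 3.3]. Take $\nu_1,\nu_2$ along the sides of such a section through $n$.
- *A simplex with acute dihedral angles has a closed classical trajectory with exactly $d+1$ bounces* [1, Corollary 1.2]. Taking for the $\nu_j$ the outer normals of the facets through $q$ shows that the trajectory of Step 2 is classical. It meets all $d+1$ facets, because $\sum n_i=0$ and any $d$ facet normals are linearly independent.

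**Trajectories with $d+1$ bounces.** *In any convex body, a shortest closed generalized trajectory with $d+1$ bounces is classical* [1, Theorem 1.4].

Suppose vectors $x_i\in N(q_i)$ have sum zero, and write $x_i=p_{i-1}-p_i$. Then (2) is an equality. Since $|p_i-z|\le L(P)$, this forces $p_i-z=L(P)v_i$, and so
$$
x_i=L(P)\,n_i\qquad\text{for all }i. \tag{5}
$$
Given a linear relation $\sum a_in_i=0$, apply (5) to $x_i=(1+\varepsilon a_i)n_i$ with small $\varepsilon>0$. It shows that all the $a_i$ are equal. The $d+1$ vectors $n_i$ therefore span $\mathbb R^d$.

Now let $\nu\in N(q_j)$ and write $-\nu=\sum a_in_i$. Since $\sum n_i=0$, we may take all $a_i\ge0$. Apply (5) with $x_j=\nu+a_jn_j$ and $x_i=a_in_i$ for $i\ne j$. It shows that $\nu$ is a multiple of $n_j$, and the multiple is nonnegative by (4). Hence $q_j$ is smooth.
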